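\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{stheo}[subsubsection]{Theorem}
\newtheorem{slemma}[subsubsection]{Lemma}
\newtheorem{sprop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Af{\mathbb A_f}
\newcommand\HH{\mathcal H}
\newcommand\OO{\mathcal O}
\newcommand\tG{\widetilde G}
\newcommand\uS{\underline S}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\GSp{\mathbf{GSp}}
\newcommand\GL{\mathbf{GL}}
\newcommand\SL{\mathbf{SL}}
\newcommand\der{{\mathrm{der}}}
\newcommand\ad{{\mathrm{ad}}}
\DeclareMathOperator\vol{vol}
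\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Nm{N}

\title{Minimal compactifications of Shimura subvarieties of a Siegel variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Scholze's question whether the minimal compactification of a Shimura variety of Hodge type embeds in that of a Siegel variety of suitable level. Apart from one explicit family of embeddings of Shimura data, it does not once its own level is small. In all cases we determine the image as a scheme: it is obtained by an explicit gluing along the boundary. This follows from a characterization of the modular forms which are restrictions of Siegel modular forms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(V,\psi)$ be a symplectic $\Q$-vector space of dimension $2n$, and let $(G,X)$ be a Shimura datum embedded in the Siegel datum of $\tG=\GSp(V)$. For compact open subgroups $K\subset G(\Af)$ and $L\subset\tG(\Af)$ we write $S_K$ and $A_L$ for the corresponding complex Shimura varieties, and $S_K^*$ and $A_L^*$ for their minimal (Baily--Borel) compactifications.

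By a theorem of Deligne \cite[1.15]{De}, the map $S_K\to A_L$ is a closed embedding when $L$ is small enough among the subgroups containing $K$. Lan \cite{Lan} has extended this to suitable toroidal compactifications. For the finite map $S_K^*\to A_L^*$ the question was raised by Scholze \cite[\S4.1]{Sch}. It led him to build his perfectoid Shimura varieties from an \emph{ad hoc} compactification $\uS_K$, the image of $S_K^*$ in $A_L^*$ for $L\supset K$ small. The perfectoidization theorem of \cite{BS} later made it possible to work with $S_K^*$ itself (see \cite{HJ}), but this uses only that $S_K^*\to\uS_K$ is finite. To our knowledge it has remained undecided whether this map is an isomorphism.

We say that the embedding $G\subset\tG$ is \emph{standard} if there is an orthogonal decomposition $V=V'\oplus V''$, possibly with $V'=0$, such that $\Sp(V')$ is a normal subgroup of $G$ and the adjoint group of $G/\Sp(V')$ is $\Q$-anisotropic. Geometrically, this is the obvious embedding of the product of a Siegel variety and a compact Shimura variety.

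A rational boundary component $F$ for $G$ determines an isotropic subspace $I\subset V$, with stabilizer $Q\subset G$. Let $Q^\natural$ be the group of those $q\in Q(\Af)$ which have a positive rational multiplier and act on $I^\perp/I$ and on $\det(V/I^\perp)$ by \emph{rational} transformations. We shall see that such an element defines an automorphism $\bar q$ of $F$, which lifts to the Hodge line bundle. We prove:

\begin{theo}
{\rm(i)} If the embedding is standard then, for every $K$, the map $S_K^*\to A_L^*$ is a closed embedding for all small enough $L\supset K$. If it is not standard then, for every small enough $K$, there is no $L\supset K$ for which this map is injective.

{\rm(ii)} For every $K$, the variety $\uS_K$ is the quotient of $S_K^*$ by the identifications
$$[x,g]\sim[\bar qx,qg]\qquad(x\in F,\ g\in G(\Af),\ q\in Q^\natural).$$
Its structure sheaf consists of all the regular functions on $S_K^*$ which respect them. In particular $\uS_K$ is seminormal.

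{\rm(iii)} A modular form $f$ for $G$, of level $K$ and weight $k>2n$, is the restriction of a Siegel modular form of some level $L\supset K$ if and only if its boundary values satisfy $f(\bar qx,qg)=\bar qf(x,g)$ for all $F$, $x$, $g$, $q$ as above.
\end{theo}

Thus the answer is negative, whatever the symplectic embedding, for Hilbert modular varieties of dimension at least $2$, for non-compact unitary Shimura varieties in at least three variables, and for those of type $\mathbf{GSpin}(m,2)$ over $\Q$ with $m\geqslant4$. The simplest instance is a product of two modular curves of level $N$ in a Siegel threefold. A zero-dimensional cusp is given by a pair $(\pm v_1,\pm v_2)$ of vectors modulo $N$, and its image depends only on $\pm v_1\wedge v_2$.

The first section deals with points. Strong approximation gives the fibres of $S_K^*\to\uS_K$, and a computation with roots, together with Chevalley's theorem on units, decides when they are trivial. The second section proves (iii), one boundary rank at a time. We use the Eisenstein series of Satake and Klingen \cite{Sa,Kl}, and Poincar\'e series for congruence subgroups which shrink to a lattice in a smaller group. This last device is borrowed from \cite{BLS} (see also \cite{BC}). In the third section we deduce (ii) and finish the proof of (i). We then work out the case of Hilbert modular varieties, where the fibres at infinite level at $p$ turn out to be finite exactly when Leopoldt's conjecture holds.

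\section{The fibres of $S_K^*\to A_L^*$}

Throughout, $\nu$ is the multiplier of $\tG$, and $\tG(\Q)_+$ is the subgroup where $\nu>0$. An exponent $+$ denotes the neutral component of a real Lie group.

\subsection{}\label{siegel} Let $\HH$ be the Siegel space of $V$, that is, the set of complex structures $J\in\Sp(V_\R)$ for which $\psi(v,Jv)$ is positive definite. For a rational isotropic subspace $I$ we put $V_I=I^\perp/I$ and write $\HH_I$ for its Siegel space, which is a point if $V_I=0$. We say that the points of $\HH_I$ have \emph{rank} $\dim I$. With $\HH^*=\coprod_I\HH_I$ one has
$$A_L^*=\tG(\Q)_+\backslash\HH^*\times\tG(\Af)/L.$$
Changing the sign of $\psi$ if necessary, we fix a connected component $D$ of $X$ contained in $\HH$. Let $G(\Q)_+$ be its stabilizer, and let $D^*$ be the union of its rational boundary components, among which we count $D$. Then
$$S_K^*=G(\Q)_+\backslash D^*\times G(\Af)/K.$$

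We use the following standard facts (see \cite[\S3]{BB}, \cite[III, \S\S2--3]{AMRT}, \cite[Ch.~4 and 6]{Pi}).

(a) The inclusion $D\subset\HH$ extends to an equivariant inclusion $D^*\subset\HH^*$. For $K\subset L$ it induces a finite morphism $S_K^*\to A_L^*$.

(b) Each rational boundary component $F$ is a complex submanifold of some $\HH_I$, and its normalizer is the stabilizer $Q$ of $I$ in $G$. The map $F\mapsto Q$ is a bijection onto the set of rational parabolic subgroups whose image in each $\Q$-simple factor of $G^\ad$ is either maximal or the whole factor. The group $Q(\R)^+$ is transitive on $F$, and the quotient of $F$ by an arithmetic subgroup of $Q(\R)^+$ has finite volume. For $J\in F$ the rotations $\cos\theta+J\sin\theta$ of $V_{I,\R}$ are induced by elements of $Q(\R)^+$.

(c) The parabolic $Q$ is defined by a rational cocharacter $w$ of $G^\der$, whose weights on $I$, $V_I$ and $V/I^\perp$ are $1$, $0$ and $-1$. For a suitable maximal torus of $G_\C$ one has $w=\beta_1^\vee+\cdots+\beta_s^\vee$, where the $\beta_i$ are pairwise orthogonal roots, each of them long in its simple factor. (They are among Harish-Chandra's strongly orthogonal roots.)

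The compact open subgroups $L\supset K$ are stable under finite intersections, and their intersection is $K$. Fix one of them, $L_0$. The images of $S_K^*$ in the $A_L^*$, for $L\subset L_0$, correspond to an increasing family of coherent subalgebras of the direct image of $\OO_{S_K^*}$ on $A_{L_0}^*$. This family is stationary, which defines $\uS_K$. Two points have the same image in $\uS_K$ if and only if they have the same image in every $A_L^*$.

\begin{lemma}\label{orbit}
Let $H$ be the image of $Q$ in $\GL(V_I)$. Then $F=\HH_I\cap H(\R)$. In particular $F$ is stable under every element of $H(\R)$ which preserves $\HH_I$.
\end{lemma}

By (b) we have $F\subset H(\R)$. Let $J\in F$ and $J'\in\HH_I\cap H(\R)$. The element $J^{-1}J'$ expresses one positive definite form in terms of another, so its conjugate $\sigma=J'J^{-1}$ is diagonalizable with positive eigenvalues. As $H$ is algebraic, the real powers of $\sigma$ lie in $H(\R)^+$, which is the image of $Q(\R)^+$. Since $J\sigma J^{-1}=\sigma^{-1}$, we get $\sigma^{1/2}J\sigma^{-1/2}=\sigma J=J'$. Hence $J'\in F$.

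The case $I=0$ shows that $G(\Q)_+=G(\Q)\cap\tG(\Q)_+$.

\subsection{} Let $I$ and $I'$ be rational isotropic subspaces of the same dimension $r$. An element $q\in\tG(\Af)$ which carries $I\otimes\Af$ to $I'\otimes\Af$ induces, over $\Af$, a similitude $V_I\to V_{I'}$ and an isomorphism $\det(V/I^\perp)\to\det(V/I'^\perp)$. We denote by $\bar q$ the triple formed by these two maps and $\nu(q)$.

Let $T(I,I')$ be the set of those $q$ for which both maps are defined over $\Q$ and $\nu(q)\in\Q_{>0}$. For such a $q$ the triple $\bar q$ defines an isomorphism $\HH_I\to\HH_{I'}$. In this notation $Q^\natural=T(I,I)\cap G(\Af)$.

\begin{lemma}\label{approx}
Every neighbourhood of an element $q\in T(I,I')$ contains some $\gamma\in\tG(\Q)_+$ such that $\gamma I=I'$ and $\bar\gamma=\bar q$.
\end{lemma}

Using symplectic bases adapted to $I$ and $I'$, one finds a rational $\gamma_0$ with $\gamma_0I=I'$ and $\bar\gamma_0=\bar q$. Then $\gamma_0^{-1}q$ is an adelic point of the group of elements which stabilize $I$ and have trivial triple. This group is a semi-direct product of $\SL_r$ and a unipotent group, so its rational points are dense in its $\Af$-points. The lemma follows.

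\subsection{}\label{gamma} Let $y=(x,g)$ and $y'=(x',g')$ be two points of $\HH^*\times\tG(\Af)$ of the same rank, with $x\in\HH_I$ and $x'\in\HH_{I'}$. For a compact subgroup $C\subset\tG(\Af)$, not necessarily open, we put
$$\Gamma_C(y,y')=\{\bar q\ :\ q\in T(I,I')\cap g'Cg^{-1}\}.$$
This set depends only on $(I,g)$ and $(I',g')$.

If $C=L$ is open, Lemma \ref{approx} allows us to take $q$ rational. So $y$ and $y'$ define the same point of $A_L^*$ if and only if $\delta x=x'$ for some $\delta\in\Gamma_L(y,y')$. The elements of $\Gamma_L(y,y)$ have multiplier $1$, preserve a lattice in $V_I$ and act by $\pm1$ on $\det(V/I^\perp)$. This group therefore acts properly discontinuously on $\HH_I$, and freely if $L$ is neat. In particular only finitely many $\delta\in\Gamma_L(y,y')$ send $x$ to $x'$.

For a given triple $\delta$, the sets $\{q\in T(I,I')\cap g'Lg^{-1}:\bar q=\delta\}$ are compact. Hence
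\begin{equation}\label{inter}
\bigcap_{L\supset K}\Gamma_L(y,y')=\Gamma_K(y,y').
\end{equation}
A filtered intersection of non-empty finite sets is non-empty. Thus two points $y,y'$ of $D^*\times G(\Af)$ have the same image in $\uS_K$ if and only if they have the same rank and $\delta x=x'$ for some $\delta\in\Gamma_K(y,y')$. Such a $\delta$ comes from an element of $G(\Af)$, and these are described as follows.

\begin{lemma}\label{conj}
Let $F\subset\HH_I$ and $F'\subset\HH_{I'}$ be rational boundary components of $D$, and let $q\in T(I,I')\cap G(\Af)$. Then $q\in G(\Q)_+\,Q^\natural$ and $\bar qF=F'$.
\end{lemma}

The normalizers $Q$ and $Q'$ are conjugate over an extension of $\Q$, hence under some $\gamma\in G^\der(\Q)$ by \cite[20.9]{Bo}. As $\nu(\gamma)=1$, this element lies in $G(\Q)_+$. By (b) we have $\gamma F=F'$, so that $\gamma I=I'$ and $\gamma^{-1}q\in Q^\natural$. Finally, an element of $Q^\natural$ acts on $V_I$ by a rational transformation lying in $H(\Af)$, that is, by an element of $H(\Q)$. It preserves $F$ by Lemma \ref{orbit}.

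Combining this with \ref{gamma}, we obtain:

\begin{prop}\label{fibres}
For $x\in F$ and $g\in G(\Af)$, the fibre of $S_K^*\to\uS_K$ through $[x,g]$ consists of the points $[\bar qx,qg]$ with $q\in Q^\natural$.
\end{prop}

\subsection{}\label{standard} Suppose that the embedding is standard. Then $G$ preserves $V'$ and $V''$. The cocharacter $w$ of any $F$ is split, so it takes its values in $\Sp(V')$. Thus $I\subset V'$ and $V_I=V'_I\oplus V''$.

Let $q=(q',q'')$ be an element of $Q^\natural$. Its component $q''$ is rational. Lemma \ref{approx}, applied to $V'$, gives a rational $\gamma'$ arbitrarily close to $q'$ and with the same triple. Put $\gamma=(\gamma',q'')$; if $V'=0$ this just means $\gamma=q$. Since $q^{-1}\gamma\in\Sp(V')(\Af)$, we have $\gamma\in G(\Q)_+$, and we may arrange that $\gamma g\in qgK$. Then $[\bar qx,qg]=[\gamma x,\gamma g]=[x,g]$. So all the fibres are trivial.

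The converse rests on the following lemma.

\begin{lemma}\label{roots}
If the embedding is not standard, there exist a rational boundary component $F$ of rank $r>0$ and a character $\chi$ of $Q_\C$ such that $r$ does not divide $\langle\chi,w\rangle$.
\end{lemma}

The group $G^\ad$ is isotropic. Choose $F$ so that $Q$ has proper image in every isotropic $\Q$-simple factor. We assume that $r$ divides $\langle\chi,w\rangle$ for all $\chi$, and show that the embedding is standard. Let $M$ be the centralizer of $w$, which is a Levi subgroup of $Q$.

The determinant of an $M_\C$-submodule of $I_\C$ of dimension $d$ is a character with $\langle\chi,w\rangle=d$. Hence $I_\C$ is irreducible. Decompose $V_\C$ into irreducible $G_\C$-modules. On each of them $w$ has determinant $1$, so each summand on which $w$ acts non-trivially meets $I_\C$. There is therefore exactly one such summand $U$. It is generated by $I$, so $U=V'_\C$ for some rational subspace $V'$. The other summands are orthogonal to $I$, hence to $U$. We get an orthogonal decomposition $V=V'\oplus V''$ with $w$ trivial on $V''$. The kernel of the action of $G$ on $V''$ is normal and contains the image of $w$. It therefore contains every simple factor of $G^\der_\C$ which has one of the $\beta_i$ as a root.

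Now take $\chi=\sum\beta_i$. In each simple factor it is proportional to $w$, so it is orthogonal to the roots of $M$ and extends to a character of $Q_\C$. As $\langle\chi,w\rangle=2s$, we have $r\leqslant2s$. View cocharacters as endomorphisms of $V_\C$, and put $m_i=\frac12\tr\bigl((\beta_i^\vee)^2\bigr)$. This is a positive integer. The $\beta_i^\vee$ are orthogonal for the trace form, so $\sum m_i=\frac12\tr(w^2)=r$. Hence one of the roots, say $\beta$, has $m=m_i\leqslant2$.

The eigenvalues of $\beta^\vee$ on $U$ then lie in $\{0,\pm1\}$, and the eigenspace $U_1$ for the eigenvalue $1$ has dimension $m$. Let $G_1$ be the simple factor of $G^\der_\C$ containing $\beta$. Choose the positive roots so that $\beta$ is the highest root of $G_1$, and let $\lambda$ be the highest weight of $U$ as a $G_\C^\der$-module. Then $U_1$ is irreducible under the centralizer of $\beta^\vee$, with highest weight $\lambda$. Since $U$ is self-dual, the weights of $U_1$ are permuted by $\mu\mapsto-s_\beta\mu=\beta-\mu$.

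Suppose that $m=2$. The weights of $U_1$ are $\lambda$ and $\lambda-\alpha$ for some simple root $\alpha$, and so $2\lambda=\beta+\alpha$. Let $2\rho^\vee$ be the sum of the positive coroots. As $U$ is symplectic, $\langle\lambda,2\rho^\vee\rangle$ is odd \cite[VIII, \S7, no.~5]{Bou}. But this integer is $\mathrm{ht}(\beta)+1$, the Coxeter number of $G_1$. So $G_1$ has type $A_{2j}$. Then $\beta$ takes the value $1$ on the simple coroots at both ends of the Dynkin diagram, and $2\lambda=\beta+\alpha$ forces $\alpha$ to be adjacent to both ends. This happens only in type $A_3$, a contradiction.

Therefore $m=1$ and $\beta=2\lambda$. The highest root is twice a weight only in type $C_j$ ($j\geqslant1$), and that weight is the highest weight of the standard representation. Since $G_1$ acts trivially on $V''$, we conclude that $G_1=\Sp(V')_\C$. So $\Sp(V')$ is normal in $G$. It contains the image of $w$, so $Q$ contains all the other factors of $G^\der$. By our choice of $F$ these are anisotropic, and the embedding is standard.

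\subsection{}\label{units} Suppose that the embedding is not standard. Take $F$ and $\chi$ as in Lemma \ref{roots}, and a number field $E$ over which $\chi$ is defined. Fix any prime $p$, and choose a prime $\ell\neq p$ with $\ell\equiv1\bmod r$. Let $\zeta\in\Z_\ell^\times$ have order $r$, and let $q\in Q(\Af)$ have component $w(\zeta)$ at $\ell$ and $1$ elsewhere. The triple $\bar q$ is trivial. So, for $x\in F$, the points $[x,1]$ and $[x,q]$ have the same image in $\uS_K$. We show that they are distinct when $K$ is small.

The element $\xi=\zeta^{\langle\chi,w\rangle}$ is a non-trivial root of unity of order prime to $\ell$, so $\xi\not\equiv1\bmod\ell$. Chevalley's theorem \cite[Th\'eor\`eme 1]{Ch} states that, for all positive integers $e$ and $b$, there is an integer $N$ prime to $b$ such that every unit of $E$ congruent to $1$ modulo $N$ is the $e$-th power of a unit. Take $e=\#(\OO_E/\ell)^\times$ and $b=p\ell$. Then every unit congruent to $1$ modulo $N$ is congruent to $1$ modulo $\ell$.

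Choose a compact open subgroup $K_0^p\subset G(\Af^p)$ such that $\chi\equiv1\bmod N\ell$ on $K_0^p\cap Q(\Af^p)$. Let $K$ have its projection to $G(\Af^p)$ contained in $K_0^p$. If $[x,1]=[x,q]$ in $S_K^*$, there is an element $\gamma\in Q(\Q)\cap qK$. Since $K\cap Q(\Af)$ is compact, $\chi(\gamma)$ is a unit of $E$. It is congruent to $1$ modulo $N$ and to $\xi$ modulo $\ell$, which is impossible. Together with \ref{standard}, this gives:

\begin{prop}\label{inj}
If the embedding is standard, $S_K^*\to\uS_K$ is bijective for every $K$. Otherwise, for every prime $p$ there is a compact open subgroup $K_0^p\subset G(\Af^p)$ such that this map is not injective whenever the projection of $K$ lies in $K_0^p$.
\end{prop}

\begin{rem}
The element $q$ of \ref{units} lies in $G^\der(\Af)$, so the argument applies unchanged to connected Shimura data embedded in $\Sp(V)$. It also does not depend on the level at $p$. Hence, for $K^p\subset K_0^p$, the map from the tower $(S^*_{K_pK^p})_{K_p}$ to Scholze's tower $(\uS_{K_pK^p})_{K_p}$ is still not injective in the limit.
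\end{rem}

\section{Restrictions of Siegel modular forms}

In this section $k$ is an integer greater than $2n$. We refer to \cite{Kl} and \cite[V.2]{FC} for the basic theory of Siegel modular forms.

\subsection{Boundary values and Eisenstein series}

\subsubsection{} For $x\in\HH_I$ let $\mathrm{Fil}_x\subset V_{I,\C}$ be the Lagrangian subspace of the Hodge filtration, and put
$$\omega_x=\det\mathrm{Fil}_x\otimes\det(V/I^\perp).$$
For $q\in T(I,I')$ the triple $\bar q$ maps $\omega_x$ to $\omega_{\bar qx}$.

For $J\in\HH$, the restriction of $J$ to $(I_\R+JI_\R)^\perp\simeq V_{I,\R}$ is a point $\pi_IJ$ of $\HH_I$, depending holomorphically on $J$. The exact sequence
$$0\to\mathrm{Fil}_{\pi_IJ}\to\mathrm{Fil}_J\to(V/I^\perp)_\C\to0$$
identifies $\omega_J$ with $\omega_{\pi_IJ}$. Let $J_t$ be the conjugate of $J$ by the element which acts as $t$, $1$, $t^{-1}$ on $I_\R$, $(I_\R+JI_\R)^\perp$, $JI_\R$. Then $\pi_IJ_t=\pi_IJ$.

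A Siegel modular form of weight $k$ and level $L$ is a $\tG(\Q)_+$-equivariant holomorphic function $(J,g)\mapsto f(J,g)\in\omega_J^k$ on $\HH\times\tG(\Af)/L$, holomorphic at the cusps if $n=1$. Siegel's operator extends it to $\HH^*$ by
$$f(\pi_IJ,g)=\lim_{t\to+\infty}f(J_t,g).$$
For $L$ neat, the lines $\omega_x$ are the fibres of an ample line bundle $\omega$ on $A_L^*$, and these forms are the sections of $\omega^k$.

If $K$ lies in a neat $L$, a modular form for $G$ of weight $k$ and level $K$ is a section of the pull-back of $\omega^k$ to $S_K^*$. We view it as a function on $D^*\times G(\Af)$. For arbitrary $K$, a form of level $K$ is a $K$-invariant form of some smaller level.

\subsubsection{} Fix a self-dual lattice $V_\Z$. We give $\omega_x$ the norm which comes from the Hodge metric on $\mathrm{Fil}_x$ and from the integral structure of $\det(V/I^\perp)$. Each $\bar q$ multiplies it by a constant. A holomorphic section of $\omega^k$ on $\HH_I$, invariant under an arithmetic group, is a cusp form if and only if its norm is bounded.

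Let $\vol_J(I)$ be the covolume of $I\cap V_\Z$ for the metric $\psi(v,Jv)$. As $V/I^\perp$ is dual to $I$, the identification $\omega_J\simeq\omega_{\pi_IJ}$ satisfies
\begin{equation}\label{norms}
\|\cdot\|_J=c\,\vol_J(I)^{-1}\,\|\cdot\|_{\pi_IJ},
\end{equation}
where $c$ depends only on $\dim I$.

The next statement is the classical surjectivity of Siegel's operator (\cite{Sa}, \cite[\S5]{Kl}). We include the proof, since we need it at every level and in both parities.

\begin{sprop}\label{eis}
Let $\phi$ be a $\tG(\Q)_+$-equivariant function, with values in $\omega^k$, on the points of rank $r$ of $\HH^*\times\tG(\Af)/L$. Assume that it is holomorphic and of bounded norm on each $\HH_I\times\{g\}$. Then there is a Siegel modular form of level $L$ which equals $\phi$ in rank $r$ and vanishes in rank $>r$.
\end{sprop}

We put
$$\mathcal E(J,g)=\sum_{\dim I'=r}\phi(\pi_{I'}J,g).$$
For fixed $g$, the function $\phi(\cdot,g)$ is equivariant under a subgroup of finite index of $\Sp(V_\Z)$. This subgroup has finitely many orbits on the subspaces $I'$, so the bound on $\|\phi\|$ is uniform in $I'$. By \eqref{norms} the series is majorized by a multiple of $\sum\vol_J(I')^{-k}$. The number of primitive sublattices of $V_\Z$ of rank $r$ and covolume at most $B$ is $O(B^{2n})$ by \cite{Schm}. As $k>2n$, the series converges locally uniformly, and its sum is holomorphic and equivariant.

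Fix $I$ of dimension $r$. Viewed in $\omega^k_{\pi_IJ}$, the term of index $I'$ in $\mathcal E(J_t,g)$ has norm at most a constant times $(\vol_{J_t}(I)/\vol_{J_t}(I'))^k$. Now $t^r\vol_{J_t}(I')$ is non-decreasing in $t$. It is constant if $I'=I$, and tends to infinity otherwise, because $\Lambda^rI$ is the whole extreme weight space of $\Lambda^rV_\R$. By dominated convergence $\mathcal E(J_t,g)$ tends to $\phi(\pi_IJ,g)$, locally uniformly in $J$. So $\mathcal E$ is a modular form which equals $\phi$ in rank $r$. It vanishes in higher rank because each $\phi|_{\HH_I\times\{g\}}$ is a cusp form.

\subsection{Poincar\'e series on a boundary component}

\subsubsection{} Identify $\HH_I$ with the Siegel upper half space of genus $h=n-\dim I$, and fix a point $x_0=Z_0$ in it. Let $\kappa$ be the nowhere vanishing section $\det(Z-\overline Z_0)^{-k}$ of $\omega^k$; if $h=0$ this is just a non-zero vector. Up to a constant, its norm is
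$$\eta(Z,Z_0)=\frac{(\det\operatorname{Im}Z\,\det\operatorname{Im}Z_0)^{k/2}}{|\det(Z-\overline Z_0)|^k}.$$
The function $\eta$ is symmetric, bounded, and invariant under the diagonal action of the symplectic group. It is integrable in each variable for the invariant measure, since $k>2h$ \cite[\S6]{Kl}. We give a boundary component $F\subset\HH_I$ the measure defined by the induced metric.

\begin{slemma}\label{kernel}
{\rm(1)} If $\Gamma\subset\Sp(V_{I,\R})$ is discrete and acts freely on $\HH_I$, the function $\sum_{\delta\in\Gamma}\|\kappa(\delta x)\|$ is bounded on $\HH_I$.

{\rm(2)} If $x_0\in F$, then $\|\kappa\|$ is integrable on $F$. Moreover there is a constant $c>0$ such that every holomorphic section $f$ of $\omega^k$ on $F$ of bounded norm satisfies
$$\int_F(f,\kappa)=c\,f(x_0)/\kappa(x_0).$$
\end{slemma}

Let $B$ be a ball centred at $Z_0$ whose $\Gamma$-translates are disjoint. Each $\eta(Z,\cdot)$ is the norm of a holomorphic section, so $\eta(Z,Z_0)\leqslant c'\int_B\eta(Z,\cdot)$ with $c'$ independent of $Z$. Hence
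$$\sum_\delta\eta(\delta Z,Z_0)\leqslant c'\sum_\delta\int_{\delta^{-1}B}\eta(Z,\cdot)\leqslant c'\int_{\HH_I}\eta(Z,\cdot).$$
The last integral does not depend on $Z$, which proves (1).

Take for $\Gamma$ the image of a neat arithmetic subgroup of $Q(\R)^+$. Then $\Gamma\backslash F$ has finite volume, and the integrability in (2) follows from (1). Now write $f=u\kappa$, where $u$ is a holomorphic function on $F$. The rotations attached to $x_0$ in \ref{siegel}\,(b) preserve $F$, its measure and $\|\kappa\|$. They fix $x_0$ and act on the tangent space there by a non-trivial character. Taylor expansion at $x_0$ shows that the average of $u$ under these rotations is the constant $u(x_0)$. Therefore $\int_Fu\|\kappa\|^2=u(x_0)\int_F\|\kappa\|^2$, as required.

\subsubsection{} From here to the end of \ref{induction} we assume that $K$ is contained in a neat subgroup $L_0$. In order to apply the last formula we need a bound on boundary values.

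\begin{slemma}\label{bounded}
Let $f\in H^0(S_K^*,\omega^k)$ vanish at all points of rank $>r$. Then $\|f\|$ is bounded on $F\times\{g\}$ for every $F$ of rank $r$ and every $g\in G(\Af)$.
\end{slemma}

The ring $R'=\bigoplus_{j\geqslant0}H^0(S_K^*,\omega^j)$ is finite over $R=\bigoplus_{j\geqslant0}H^0(A_{L_0}^*,\omega^j)$. Let $\mathfrak a\subset R$ be the ideal spanned by the forms of positive weight which vanish on the closed set of points of rank $>r$. By the Nullstellensatz some power of $f$ lies in $\mathfrak aR'$. The determinant trick, followed by passing to homogeneous components, gives an equation
$$f^d+a_1f^{d-1}+\cdots+a_d=0$$
with $a_i\in\mathfrak a$ of weight $ik$. Each $a_i$ is a cusp form on $\HH_I\times\{g\}$, so it has bounded norm there. Since $\|f\|\leqslant2\max_i\|a_i\|^{1/i}$, the lemma follows.

\subsection{The image of the restriction map}

\subsubsection{} Call a modular form $f$ for $G$ \emph{compatible} if $f(\bar qx,qg)=\bar qf(x,g)$ for all $F$ and all $x\in F$, $g\in G(\Af)$, $q\in Q^\natural$. By Lemma \ref{conj} the same identity then holds for all $q\in T(I,I')\cap G(\Af)$, where $\HH_{I'}$ contains a boundary component of $D$.

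The restriction of a Siegel form $f$ of level $L$ is compatible. Indeed, Lemma \ref{approx} gives $\gamma\in\tG(\Q)_+$ with $\bar\gamma=\bar q$ and $\gamma g\in qgL$, and then $f(\bar qx,qg)=f(\gamma x,\gamma g)=\bar qf(x,g)$.

For the converse, let $W_r$ be the finite-dimensional space of compatible forms of weight $k$ and level $K$ which vanish in rank $>r$. Let $W'_r\subset W_r$ be the subspace of those which are restrictions of Siegel forms of some level $L$ with $K\subset L\subset L_0$. Every compatible form lies in $W_n$, and $W_{-1}=0$. So it is enough to show that
\begin{equation}\label{step}
W_r=W'_r+W_{r-1}\qquad(0\leqslant r\leqslant n).
\end{equation}

\subsubsection{} Say that two points $y,y'$ of rank $r$ in $D^*\times G(\Af)$ are \emph{linked} if $\Gamma_K(y,y')$ is non-empty. This is an equivalence relation. It has finitely many classes, because $S_K^*$ has finitely many strata. In each class choose one subset of the form $F_j\times\{g_j\}$, and let $\Delta_j$ be the group $\Gamma_K(y,y)$ for $y$ in that subset.

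The group $\Delta_j$ acts on $F_j$ by Lemma \ref{conj}. By \ref{gamma} the action is free and properly discontinuous, and it preserves the measure and the norm on $\omega$. The quotient has finite volume, since $\Delta_j$ contains the image of an arithmetic subgroup of the normalizer of $F_j$. A compatible form restricts to a $\Delta_j$-invariant section on $F_j\times\{g_j\}$. By Lemma \ref{bounded}, the formula
$$\langle f,f'\rangle=\sum_j\int_{\Delta_j\backslash F_j}\bigl(f(\cdot,g_j),f'(\cdot,g_j)\bigr)$$
therefore defines a hermitian form on $W_r$. A compatible form which vanishes on every $F_j\times\{g_j\}$ vanishes at all points of rank $r$. So we obtain a positive definite form on $W_r/W_{r-1}$.

\subsubsection{}\label{induction} Fix $j$ and a point $y_0=(x_0,g_j)$ with $x_0\in F_j$, and let $\kappa$ be the section attached to $x_0$. For a compact subgroup $C\subset L_0$ and a point $y=(x,g)$ of rank $r$ in $\HH^*\times\tG(\Af)$, put
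$$P_C(y)=\sum_{\delta\in\Gamma_C(y,y_0)}\delta^{-1}\kappa(\delta x).$$
The set $\Gamma_{L_0}(y,y_0)$ is either empty or a coset of $\Gamma_{L_0}(y_0,y_0)$. By Lemma \ref{kernel}\,(1) all these series converge absolutely, and they are holomorphic and of bounded norm on each $\HH_I\times\{g\}$.

Let $K\subset L\subset L_0$. The function $P_L$ is equivariant and $L$-invariant, so Proposition \ref{eis} extends it to a Siegel form of level $L$. Restricting to $G$, we get an element $e_L\in W'_r$ which equals $P_L$ in rank $r$.

Let $L$ run through a decreasing sequence with intersection $K$. By \eqref{inter} and dominated convergence, $P_L$ tends pointwise to $P_K$. Now the image of $W'_r$ in $W_r/W_{r-1}$ is a finite-dimensional space of functions on the points of rank $r$ of $D^*\times G(\Af)$, so it is closed under pointwise limits. Hence there is an element $e\in W'_r$ which equals $P_K$ in rank $r$.

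By the choice of representatives, $P_K$ vanishes on $F_i\times\{g_i\}$ for $i\neq j$. On $F_j\times\{g_j\}$ it is the Poincar\'e series of $\kappa$ for $\Delta_j$. Unfolding the integral and using Lemma \ref{kernel}\,(2), we get
$$\langle f,e\rangle=\int_{F_j}\bigl(f(\cdot,g_j),\kappa\bigr)=c\,f(y_0)/\kappa(x_0)$$
for all $f\in W_r$. Since $y_0$ is arbitrary, an element of $W_r$ orthogonal to $W'_r$ lies in $W_{r-1}$. This proves \eqref{step}.

\subsubsection{} Finally let $K$ be arbitrary, and let $f$ be a compatible form of level $K$. The case just treated, applied to a smaller level, shows that $f$ is the restriction of some Siegel form. The average of that form under $K$ still restricts to $f$. Its stabilizer is open and contains $K$, so it contains some $L\supset K$. We have obtained:

\begin{stheo}\label{forms}
For every $K$ and every $k>2n$, a modular form for $G$ of weight $k$ and level $K$ is the restriction of a Siegel modular form of some level $L\supset K$ if and only if it is compatible.
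\end{stheo}

For $F=D$ one has $Q^\natural=G(\Q)_+$, so compatibility is a condition on the boundary only. In particular every cusp form of weight $k>2n$ is a restriction.

\section{The ad hoc compactification}

\subsection{The structure sheaf of $\uS_K$}

\subsubsection{} Write $\pi\colon S_K^*\to\uS_K$ for the natural map, and let $\mathcal A\subset\pi_*\OO_{S_K^*}$ be the sheaf of functions which are constant on the fibres of $\pi$. It contains $\OO_{\uS_K}$. It is coherent, being the equalizer of the two pull-backs to the reduced scheme underlying $S_K^*\times_{\uS_K}S_K^*$.

Fix $L_0\supset K$ such that $\uS_K$ is the image of $S_K^*$ in $A^*_L$ for all $K\subset L\subset L_0$. Take $k>2n$ so large and so divisible that $\omega^k$ is a line bundle on $A_{L_0}^*$ and $\mathcal A\otimes\omega^k$ is generated by its global sections.

A global section of $\mathcal A\otimes\omega^k$ is a modular form which takes the same value at any two points of a fibre of $\pi$. By Lemma \ref{approx}, the identification of the fibres of $\omega^k$ at $[x,g]$ and $[\bar qx,qg]$ is given by $\bar q$. So this form is compatible. By Theorem \ref{forms} it comes from some $A_L^*$, and we may take $L\subset L_0$. It is therefore a section of $\OO_{\uS_K}\otimes\omega^k$. Hence $\mathcal A=\OO_{\uS_K}$.

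Since $S_K^*$ is normal, $\pi$ factors through the seminormalization of $\uS_K$. The latter maps bijectively to $\uS_K$, so its functions lie in $\mathcal A$. In view of Proposition \ref{fibres}, we have shown:

\begin{stheo}\label{quotient}
The variety $\uS_K$ is the quotient of $S_K^*$, as a ringed space, by the relation $[x,g]\sim[\bar qx,qg]$. It is seminormal, and $\pi$ is an isomorphism as soon as it is injective.
\end{stheo}

Together with Proposition \ref{inj} this gives assertion (i) of the introduction. Assertions (ii) and (iii) are Theorems \ref{quotient} and \ref{forms}.

\subsection{About Hilbert modular varieties}

\subsubsection{}\label{hilbert} Let $E$ be a totally real field of degree $d\geqslant2$. Take $V=E^2$ with $\psi=\tr_{E/\Q}\circ\det$, and let $G\subset\mathrm{Res}_{E/\Q}\GL_2$ be the subgroup where the determinant lies in $\mathbb G_m$. The proper rational boundary components are points, all conjugate to the point $x$ attached to $I=E\oplus0$.

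Let $\mathbb I$ be the group of finite id\`eles of $E$ whose norm lies in $\Q^\times$. Then $Q^\natural$ consists of the matrices
$$\begin{pmatrix}\nu a^{-1}&b\\0&a\end{pmatrix},\qquad\nu\in\Q_{>0},\quad a\in\mathbb I,\quad b\in E\otimes\Af.$$
Let $U\subset\mathbb I$ be the image of $Q^\natural\cap gKg^{-1}$ under the entry $a$. Since $E$ is dense in $E\otimes\Af$, Proposition \ref{fibres} identifies the fibre of $\pi$ through the cusp $[x,g]$ with the finite group
$$\mathbb I/E^\times U.$$

\subsubsection{} The failure can already occur at level one. Let $K=G(\Af)\cap\GL_2(\widehat\OO_E)$, so that the cusps correspond to the ideal classes of $E$. For $g=1$ we have $U=\mathbb I\cap\widehat\OO_E^\times$, and the fibre is the image of $\mathbb I$ in the class group.

If $E$ is quadratic, with conjugation $a\mapsto a'$, the id\`eles $a/a'$ show that this image contains all the squares. So, when the class number is odd, all the cusps have the same image in every $A_L^*$. This applies for instance to the three cusps of the Hilbert modular surface of $\Q(\sqrt{229})$.

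\subsection{About the fibres at infinite level}

\subsubsection{} We keep the notation of \ref{hilbert}, fix a prime $p$ and a level $K^p$, and consider the map
$$\pi_\infty\colon\varprojlim_{K_p}S^*_{K_pK^p}(\C)\longrightarrow\varprojlim_{K_p}\uS_{K_pK^p}(\C).$$
By compactness, a compatible system of cusps is represented by a single pair $(x,g)$. The fibre through it is the inverse limit of the groups $\mathbb I/E^\times U$, with surjective transition maps. It is finite if and only if their orders are bounded.

Let $\OO^1$, $\OO_p^1$ and $\OO^{1,p}$ be the groups of units of norm $1$ in $\OO_E$, $\OO_E\otimes\Z_p$ and $\OO_E\otimes\widehat\Z^p$. For $K_p$ small the elements of $U$ have norm $1$, and $U=U_p\times U^p$. Here $U^p$ is a fixed open subgroup of $\OO^{1,p}$, while $U_p$ runs through a basis of open subgroups of $\OO_p^1$.

The group $E^\times\OO_p^1\OO^{1,p}$ has finite index in $\mathbb I$, and $\OO^1\cap U^p$ has finite index in $\OO^1$. So the orders in question are bounded if and only if the indices $[\OO_p^1:\OO^1U_p]$ are bounded, that is, if and only if the closure of $\OO^1$ in $\OO_p^1$ is open. Now $\OO^1$ has rank $d-1$, and $\OO_p^1$ is a $p$-adic Lie group of dimension $d-1$. Leopoldt's conjecture is the assertion that this closure has dimension $d-1$. We conclude:

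\begin{sprop}
For the Hilbert modular varieties of $E$, and for any $K^p$, the fibres of $\pi_\infty$ over the cusps are all finite if Leopoldt's conjecture holds for $E$ at $p$, and all infinite otherwise.
\end{sprop}

\begin{thebibliography}{99}

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem{BB} W.~L.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{BC} N.~Bergeron and L.~Clozel, \emph{Spectre automorphe des vari\'et\'es hyperboliques et applications topologiques}, Ast\'erisque \textbf{303} (2005).

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

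\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, chapitres 7 et 8}, Hermann, 1975.

\bibitem{BLS} M.~Burger, J.-S.~Li and P.~Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. \textbf{26} (1992), 253--257.

\bibitem{Ch} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{De} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp.~389, Lecture Notes in Math. 244, Springer, 1971, 123--165.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{HJ} D.~Hansen and C.~Johansson, \emph{Perfectoid Shimura varieties and the Calegari--Emerton conjectures}, J. London Math. Soc. \textbf{108} (2023); arXiv:2011.03951.

\bibitem{Kl} H.~Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge University Press, 1990.

\bibitem{Lan} K.-W.~Lan, \emph{Closed immersions of toroidal compactifications of Shimura varieties}, Math. Res. Lett. \textbf{29} (2022), 487--527.

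\bibitem{Pi} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem{Sa} I.~Satake, \emph{Surjectivit\'e globale de l'op\'erateur $\Phi$}, S\'eminaire H.~Cartan \textbf{10} (1957/58), exp.~16.

\bibitem{Schm} W.~M.~Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\end{thebibliography}

\end{document}
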